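\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\at}{{\rm at}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
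\numberwithin{equation}{section}

\begin{document}
\title{Degenerate Ground States: the Optimal Domain of Analyticity and the Singularity at Zero Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a generalized spin boson model whose degenerate ground state is split at second order in the coupling constant $g$. Hasler and Lange proved analyticity in cones with apex $g=0$ and conjectured that it can fail at the apex. We determine the optimal domain of analyticity for each infrared exponent, and we prove the conjecture for both the energy and the projection. If soft bosons induce transitions between the extreme split levels, then the energy is analytic at zero exactly when the coupling has an infrared cutoff, and it is Borel summable exactly when the coupling is exponentially flat at zero momentum.
\end{abstract}

\section{Introduction}

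Generalized spin boson models describe a quantum system with finitely many levels, coupled linearly to massless bosons. Their ground state energy lies at the edge of the continuous spectrum, so regular perturbation theory does not apply. If the unperturbed ground state is non degenerate, the ground state and its energy are nevertheless analytic at zero coupling under a mild infrared condition \cite{GH}. See \cite{HH,Abd,AH} for models without infrared regularization and \cite{Ara,BHL} for asymptotic expansions. Analyticity also holds if a degeneracy is protected by an irreducible symmetry \cite{HL2}.

A degeneracy may instead be lifted by the interaction, as in hyperfine splitting \cite{AF}. Hasler and Lange \cite{HL} treated the case in which this happens at second order. For an infrared exponent $\mu>0$ they proved that the ground state energy and projection are analytic in truncated cones $|\arg(\pm g)|<\delta_0<\pi/2$. They conjectured that the projection, and possibly the energy, can fail to be analytic at $g=0$. They also observed that the cones are wide enough for Borel summation, if suitable remainder estimates hold. Non analytic terms are known for hydrogen \cite{BCVV}, where the atomic Hamiltonian itself depends on the coupling. To our knowledge the questions raised in \cite{HL} have remained open.

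We answer them here. More precisely, we enlarge the cones to the regions $|\re g|>\varepsilon|g|^{2+2\mu}$, where $\varepsilon>0$ is arbitrary, and we show that $\varepsilon$ cannot be replaced by any function tending to zero. We need only $\mu\ge-1/2$ for the energy and $\mu\ge0$ for the projection. We then describe the singularity at the origin. Under a transition hypothesis we give necessary and sufficient conditions for an asymptotic expansion of a given order, for Borel summability, and for analyticity. It follows that for every atom with a degenerate ground state, non analyticity is generic.

\section{Model and Statement of Results}

We use the setting of \cite{HL}. Let $H_\at$ be a self adjoint operator on $\HH_\at=\C^N$, with lowest eigenvalue $\epsilon_\at$ and corresponding eigenprojection $P_\at$. We assume throughout that $d:=\dim\ran P_\at\ge2$. Let $\FF$ be the symmetric Fock space over $L^2(\R^3\times\Z_2)$, with vacuum $\Omega$. Integrals over $k$ include the sum over the two polarizations, $\omega(k)=|k|$, and $H_f=\int\omega(k)a^*(k)a(k)dk$. We write $D_r=\{z\in\C:|z|<r\}$.

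For $\mu\ge-1/2$ let $L^2_\mu$ be the Banach space of matrix valued functions $G$ with
$$
\int\big(|k|^{-3-2\mu}+1\big)\|G(k)\|^2dk<\infty .
$$
For $G\in L^2_{-1/2}$ put $v=\omega^{-1/2}G$ and define on $\HH=\HH_\at\otimes\FF$
$$
H_g=H_\at+H_f+gW,\qquad W=\int\big(v(k)a^*(k)+v(k)^*a(k)\big)dk .
$$
The interaction is infinitesimally $H_f$-bounded, and $H_g^*=H_{\bar g}$. The second order energy shift is the matrix
\begin{equation}\label{Z}
Z_\at=-\int P_\at v(k)^*(H_\at-\epsilon_\at+|k|)^{-1}v(k)P_\at\,dk\ \upharpoonright\ran P_\at .
\end{equation}
Let $e_0\le\dots\le e_{d-1}$ be its eigenvalues, with orthonormal eigenvectors $\varphi_0,\dots,\varphi_{d-1}$.

For real $g$ let $E_g=\inf\spec H_g$. The parity $\Theta$ of the boson number satisfies $\Theta H_g\Theta=H_{-g}$. We may therefore write
$$
w=g^2,\qquad \EE(w)=E_g .
$$

\begin{theorem}[Domain of Analyticity]\label{main}
Let $\mu\ge-1/2$, $G\in L^2_\mu$, and suppose $e_0$ is simple. For every $\varepsilon\in(0,1)$ there is a $g_0>0$ such that the following holds on
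$$
\mathcal C=\{g\in D_{g_0}:\ |\re g|>\varepsilon|g|^{2+2\mu}\}.
$$
\begin{itemize}
\item[(a)] $E_g$ extends analytically to $\mathcal C$, and $E_g=\epsilon_\at+g^2e_0+o(|g|^2)$ as $g\to0$ in $\mathcal C$.
\item[(b)] If $\mu\ge0$, then $E_g$ is a simple eigenvalue for real $g\in\mathcal C$. Its eigenprojection $P_g$ extends analytically to $\mathcal C$, satisfies $H_gP_g=E_gP_g$, and converges in norm to the projection onto $\varphi_0\otimes\Omega$ as $g\to0$ in $\mathcal C$.
\end{itemize}
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
Let $\mu\ge-1/2$ and let $\varepsilon:[0,\infty)\to[0,\infty)$ be continuous with $\varepsilon(0)=0$. There is a model with $N=d=3$, $G\in L^2_\mu$ and $e_0$ simple, for which $E_g$ does not extend analytically to
$\{g\in D_{g_0}:\re g>\varepsilon(|g|)|g|^{2+2\mu}\}$ for any $g_0>0$.
\end{theorem}

In particular the angle $\delta_0=\pi/2$ cannot be reached in general.

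To describe the behavior at the origin we define
$$
m(r)=\int_{|k|\le r}\frac{\|G(k)\|^2}{|k|^2}\,dk .
$$
A function $G\in L^2_{-1/2}$ lies in $L^2_\mu$ if and only if $\int_0^1r^{-1-2\mu}dm(r)<\infty$. The next two hypotheses say that soft bosons induce transitions from $\varphi_0$ to the other split levels.
\begin{itemize}
\item[(T1)] There is a $c_T>0$ such that for almost all small $r>0$
$$
\int_{|k|=r}\ \sum_{i=1}^{d-1}|\inn{\varphi_i,G(k)\varphi_0}|^2\ \ge\ c_T\int_{|k|=r}\|G(k)\|^2 .
$$
\item[(T2)] $e_{d-1}$ is simple, and (T1) holds with the term $i=d-1$ alone.
\end{itemize}
For $d=2$ and $e_0$ simple they coincide. We say that $\EE$ has an expansion of order $n$ if $\EE(w)=\sum_{p\le n}c_pw^p+o(w^n)$ as $w\downarrow0$. Statements about $P_g$ always refer to $G\in L^2_0$.

\begin{theorem}[Behavior at the Origin]\label{origin}
Let $G\in L^2_{-1/2}$ and suppose $e_0$ is simple.
\begin{itemize}
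\item[(a)] Let $n\ge1$. If $G\in L^2_{n/2-1}$, then $\EE$ has an expansion of order $n$. Under {\rm(T1)} the converse holds.
\item[(b)] Suppose $m(r)=O(e^{-a/r})$ as $r\to0$, for some $a>0$. Then for every $\vartheta<\pi$ there are $B,r_0>0$ such that for all $n\ge1$
\begin{equation}\label{strong}
\Big|\EE(w)-\sum_{p<n}c_pw^p\Big|\le B^nn!\,|w|^n,\qquad 0<|w|<r_0,\ |\arg w|<\vartheta .
\end{equation}
Hence $\EE$ is the Borel sum of its expansion, by Watson's theorem \cite[Section XII.4]{RS}. Conversely, if {\rm(T2)} holds and $\EE$ has expansions of all orders with $|c_p|\le B^pp!$ for $p\ge1$, then $m(r)=O(e^{-a/r})$ for some $a>0$.
\item[(c)] If $G$ vanishes almost everywhere near $k=0$, then $E_g$ and $P_g$ extend analytically to a neighborhood of $g=0$. Conversely, if {\rm(T2)} holds and one of them has such an extension, then $G$ vanishes almost everywhere near $k=0$.
\end{itemize}
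\end{theorem}

\begin{corollary}\label{generic}
Fix $H_\at$ and $\mu\ge-1/2$. In the open set of $G\in L^2_\mu$ for which $e_0$ is simple, those $G$ for which $E_g$ or $P_g$ is analytic at zero form a meager set.
\end{corollary}

\begin{remark}
Let $H_\at=0$ on $\C^2$, and let $G$ equal $f\sigma_x$ for one polarization and $f\,{\rm diag}(1,0)$ for the other, with a scalar function $f\neq0$. Then $Z_\at$ is a negative multiple of ${\rm diag}(2,1)$, and (T2) holds. If $|f(k)|$ is comparable to $|k|$ near zero, as for dipole coupling, then $E_g$ has an expansion up to $g^6$ and none up to $g^8$.
\end{remark}

\begin{remark}
The condition $\mu\ge-1/2$ is what makes \eqref{Z} converge in general. Theorem \ref{main}(b) fails for every $\mu<0$: for $H_\at=0$ and $G=f\,{\rm diag}(1,0)\notin L^2_0$ the problem reduces to a van Hove Hamiltonian without a ground state \cite{Der}. The simplicity of $e_0$ cannot be omitted, see Example \ref{kinks}. The converses in Theorem \ref{origin} need some transition hypothesis. Indeed, if $H_\at$ and $G$ are block diagonal and $\varphi_0$ is the only ground state of its block, then \cite{GH} gives analyticity for $\mu>0$. We do not claim that (T1) and (T2) are the weakest possible hypotheses.
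\end{remark}

The reason for the singularity is an instability of the kind described by Dyson \cite{Dys}. For $w<0$ the order of the split levels is reversed, and the continued ground state can emit a boson of energy about $|w|(e_i-e_0)$.

The proofs separate the bosons at an energy $\sigma$ larger than $|w|$. Section \ref{sec:hard} treats the hard bosons by regular perturbation theory. Section \ref{sec:soft} adds all soft bosons in a single fixed point argument. It adapts the exponential ansatz of Kirkwood and Thomas for spin systems \cite{KT}, in the contraction form of Datta and Kennedy \cite{DK}. Section \ref{sec:main} proves Theorem \ref{main}. Sections \ref{sec:exp} and \ref{sec:large} prove Theorem \ref{origin} by estimating the contribution of each momentum shell to the Taylor coefficients. There we also lower the cutoff in steps, as in Pizzo's method \cite{Piz}. Section \ref{sec:ex} proves Theorem \ref{sharp}.

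From now on $\epsilon_\at=0$ and $e_0$ is simple. The letters $c,C$ denote positive constants which do not depend on $g$ or on the cutoffs.

\section{Reduction of the Hard Bosons}\label{sec:hard}

We shall use the standard estimates, valid for operator valued $u$,
\begin{equation}\label{basic}
\begin{split}
\|a(u)\psi\|&\le\|\omega^{-1/2}u\|\,\|H_f^{1/2}\psi\|,\\
\|a^*(u)\psi\|^2&\le\|\omega^{-1/2}u\|^2\|H_f^{1/2}\psi\|^2+\|u\|^2\|\psi\|^2 .
\end{split}
\end{equation}
Let $\HH_\sigma$ and $H^\sigma_g$ be defined like $\HH$ and $H_g$, using only the modes $|k|>\sigma$. For real $g$ put $\EE_\sigma(w)=\inf\spec H_g^\sigma$. Uncoupled modes do not change the bottom of the spectrum, so \eqref{basic} gives $\EE_\sigma(w)\to\EE(w)$ as $\sigma\to0$. Let $\iota:\ran P_\at\to\HH_\sigma$ be the map $\varphi\mapsto\varphi\otimes\Omega$.

\begin{definition}
Let $\OO\subset\C$ be a domain which contains $0$ and is invariant under conjugation. A \emph{reduction} of $H^\sigma$ on $\OO$ consists of analytic families $J_g:\ran P_\at\to\HH_\sigma$ and $M(w):\ran P_\at\to\ran P_\at$, $w=g^2\in\OO$, with $J_0=\iota$ and
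$$
J_{\bar g}^*J_g=1,\qquad J_{-g}=\Theta J_g,\qquad H^\sigma_gJ_g=wJ_gM(w).
$$
It has \emph{accuracy} $\delta$ if $\|J_g-\iota\|\le\delta$ and $\|M(w)-Z_\at\|\le\delta$ throughout.
\end{definition}

Taking adjoints shows that $M(\bar w)=M(w)^*$ and that the projection $\Pi_g=J_gJ_{\bar g}^*$ commutes with $H_g^\sigma$.

\begin{lemma}\label{hard}
There is a $\kappa_0>0$ such that for all small $\sigma$ the family $H^\sigma$ has a reduction on $D_{\kappa_0\sigma}$ with
\begin{align}
\|J_g-\iota\|+\|M(w)-Z_\at\|&\le C\big(|g|\sigma^{-1/2}+m(\sigma)\big),\label{acc}\\
\|(H_g^\sigma-z)^{-1}(1-\Pi_g)\|&\le C(\sigma+|z|)^{-1},\qquad \re z\le\sigma/2.\label{compl}
\end{align}
\end{lemma}

\begin{proof}
For small $\sigma$ we have $\spec H_0^\sigma\subset\{0\}\cup[\sigma,\infty)$. Let $\re z\le\sigma/2\le|z|$ and $Y=H_0^\sigma+\sigma+|z|$. Then $\|Y(H_0^\sigma-z)^{-1}\|\le C$, and $\|Y^{-1/2}WY^{-1/2}\|\le C\sigma^{-1/2}$ by \eqref{basic}. For small $\kappa_0$ a Neumann series gives
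$$
\|(H_g^\sigma-z)^{-1}-(H_0^\sigma-z)^{-1}\|\le C|g|\sigma^{-1/2}(\sigma+|z|)^{-1}.
$$
Hence the Riesz projection $\Pi_g$ for the circle $|z|=\sigma/2$ is within $C|g|\sigma^{-1/2}$ of $\iota\iota^*$ and has rank $d$. We get \eqref{compl} for $|z|\ge\sigma/2$, and inside the circle by the maximum principle. Put
\begin{equation}\label{nagy}
J_g=\Pi_g\iota\,(\iota^*\Pi_g\iota)^{-1/2},\qquad wM(w)=J_{\bar g}^*H_g^\sigma J_g .
\end{equation}
The last expression is even in $g$, vanishes at $g=0$, and is bounded by $C\sigma$. The Schwarz lemma, applied twice, gives $\|M(w)-M(0)\|\le C|w|/\sigma$. Finally $J_g=\iota-g(H_0^\sigma)^{-1}W\iota+O(g^2)$. Thus $M(0)$ is the integral \eqref{Z} restricted to $|k|>\sigma$, and $\|M(0)-Z_\at\|\le m(\sigma)$.
\end{proof}

We fix a small $\delta>0$, depending only on $Z_\at$ and, in Section \ref{sec:large}, on $c_T$. Constants which multiply $\delta$ will not depend on it. We then fix $\kappa\le\min(1,\kappa_0/2)$ and $\sigma_0$ such that for $\sigma\le\sigma_0$ the reduction above has accuracy $\delta$ on $D_{2\kappa\sigma}$, with $\|wM(w)\|\le\sigma/2$ there. Henceforth $\sigma\le\sigma_0$.

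Consider any reduction of accuracy $2\delta$. Let $\hat e_0(w)$ be the simple eigenvalue of $M(w)$ near $e_0$, with Riesz projection $p_0(w)$. Define
\begin{gather*}
A_g=H_g^\sigma-w\hat e_0(w),\qquad
\phi_g=\inn{\varphi_0,p_0(w)\varphi_0}^{-1/2}J_gp_0(w)\varphi_0,\\
Q_g=1-|\phi_g\rangle\langle\phi_{\bar g}|,\qquad R_g(r)=(A_g+r)^{-1}Q_g ,
\end{gather*}
where the inverse is taken on $\ran Q_g$. Then $A_g\phi_g=0$, $\inn{\phi_{\bar g},\phi_g}=1$, and $\|\phi_g-\iota\varphi_0\|\le C\delta$. We measure the angular distance of $w$ from the negative axis by
$$
\theta(w)=|\re g|/|g|=\cos(\tfrac12\arg w).
$$

\begin{lemma}[Resolvent Estimate]\label{res}
For the reduction of Lemma \ref{hard}, $0<|w|<\kappa\sigma$ and $r\ge0$,
$$
\|R_g(r)\|\le\frac{C}{\theta(w)(r+|w|)} .
$$
There is a constant $C_1$ such that the factor $\theta(w)$ can be omitted if $r=0$ or $r\ge C_1|w|$. For real $g$ we have $A_g\ge0$, so that $\EE_\sigma(w)=w\hat e_0(w)$.
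\end{lemma}

\begin{proof}
Put $L(w)=M(w)-\hat e_0(w)+p_0(w)$. By \eqref{compl},
\begin{equation}\label{Rdec}
R_g(r)=J_g(wL(w)+r)^{-1}(1-p_0(w))J_{\bar g}^*+O\big((\sigma+r)^{-1}\big).
\end{equation}
On $D_{2\kappa\sigma}$ the matrix $L(w)$ is within $C\delta$ of the positive definite matrix $Z_\at-e_0+|\varphi_0\rangle\langle\varphi_0|$. This proves the bounds without $\theta$. Since $L(\bar w)=L(w)^*$, Cauchy's estimate gives for $|w|<\kappa\sigma$
$$
\|\im L(w)\|\le C\delta\,|\im w|/(\kappa\sigma)\le C\delta\,\theta(w).
$$
Write $w=|w|e^{2it}$ with $\cos t=\theta(w)$. Then
$$
\re\big[e^{-it}(wL+r)\big]=|w|(\cos t\,\re L-\sin t\,\im L)+r\cos t\ge c\,\theta(w)(|w|+r),
$$
which proves the first bound. For real $g$ it excludes negative spectrum of $A_g$.
\end{proof}

\section{Banach Algebra Estimate for the Soft Bosons}\label{sec:soft}

In this section $A$ is a closed, densely defined operator in a separable Hilbert space $\KK$. Let $\phi\in\ker A$ and $\tilde\phi\in\ker A^*$ have norms at most $2$, with $\inn{\tilde\phi,\phi}=1$, and put $Q=1-|\phi\rangle\langle\tilde\phi|$. Let $0<\tau\le\sigma$, $\Gamma\ge1$ and $s>0$. We assume that $R(r)=(A+r)^{-1}Q$ exists and satisfies
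\begin{equation}\label{hypR}
\|R(r)\|\le\frac{\Gamma}{r+s},\qquad r\in\{0\}\cup[\tau,\infty).
\end{equation}
Let $X\subset\{\tau<|k|\le\sigma\}$, and let $u,\tilde u:X\to\mathcal L(\KK)$ be measurable, with norms bounded by a function $b>0$. Put
$$
\gamma=\int_X\frac{b^2}{\omega}\,dk,\qquad q=\frac{\Gamma^2\gamma}{s},\qquad
H=A+H_f+\int_X\big(u(k)a^*(k)+\tilde u(k)a(k)\big)dk .
$$
The operator $H$ acts in $\KK\otimes\FF(L^2(X))$, on the intersection of the domains of $A$ and $H_f$.

\begin{theorem}\label{soft}
There are numerical constants $q_0,C$ such that for $q\le q_0$ the operator $H$ has an eigenvalue $E$ and an eigenvector $\Psi=(\Psi^{(n)})_{n\ge0}$ with the following properties.
\begin{itemize}
\item[(i)] $|E|\le C\Gamma\gamma$, $\ \|\Psi^{(0)}-\phi\|\le Cq\le1/4$, and
$$
\sum_{n\ge1}\|\Psi^{(n)}\|^2\le9\Big[\exp\Big(C\Gamma^2\int_X\frac{b^2}{\omega^2}\,dk\Big)-1\Big].
$$
\item[(ii)] $E$ and $\Psi$ do not depend on the choice of $\Gamma,s,b$. They are analytic in parameters on which $\phi$, $\langle\tilde\phi|$, $R(r)$, $u(k)$, $\tilde u(k)$ depend analytically, with $\Gamma,s,b$ fixed.
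\item[(iii)] If $A=A^*\ge0$, $\tilde\phi=\phi$ and $\tilde u=u^*$, then $E=\inf\spec H$.
\item[(iv)] $E$ is unchanged if $u$ and $\tilde u$ both change sign on a subset of $X$, or if a subset on which they vanish is removed. If both are multiplied by $t$, then
$$
E=-t^2\int_X\inn{\tilde\phi,\tilde u(k)(A+|k|)^{-1}u(k)\phi}\,dk+O(t^4).
$$
\end{itemize}
\end{theorem}

For the proof we use a weighted version of Ruelle's algebra \cite[Section 4.4]{Rue}. Let $f=(f_n)_{n\ge0}$ be a sequence of symmetric functions on $X^n$, with values in $\C$ or $\KK$. For $K=(k_1,\dots,k_n)$ write $f(K)=f_n(K)$ and $\omega(K)=\sum|k_i|$. For $\alpha>0$ let $\WW_\alpha$ be the Banach space with norm
$$
\|f\|_\alpha=\sum_{n\ge0}\frac{\alpha^n}{n!}\int_{X^n}\|f(K)\|\prod_{i=1}^n\frac{b(k_i)}{|k_i|}\,dk_i .
$$
The product $(hf)(K)=\sum_{I\subset K}h(I)f(K\setminus I)$, with $h$ scalar, obeys $\|hf\|_\alpha\le\|h\|_\alpha\|f\|_\alpha$. The maps
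$$
(Df)(K)=\omega(K)f(K),\qquad(\partial_kf)(K)=f(k,K)
$$
are derivations. Symmetrizing the integrand gives the identity
\begin{equation}\label{key}
\int_Xb(k)\|\partial_kf\|_\alpha\,dk=\alpha^{-1}\|Df\|_\alpha .
\end{equation}
Define
\begin{gather*}
(Uf)(K)=\sum_{k\in K}u(k)f(K\setminus k),\\
Vf=\int_X\tilde u(k)\partial_kf\,dk,\qquad B_hf=\int_X\tilde u(k)(\partial_kh)f\,dk .
\end{gather*}
By the definition of the norm and \eqref{key},
\begin{equation}\label{UVB}
\|U\|\le\alpha\gamma,\qquad\|Vf\|_\alpha\le\alpha^{-1}\|Df\|_\alpha,\qquad\|B_h\|\le\alpha^{-1}\|Dh\|_\alpha .
\end{equation}
Let $\DD_\alpha=\{f\in\WW_\alpha:Af,Df\in\WW_\alpha\}$ and $\mathbf H=A+D+U+V$ on $\DD_\alpha$. By the Cauchy--Schwarz inequality, $\Psi\mapsto(\sqrt{n!}\,\Psi^{(n)})_n$ embeds the Hilbert space continuously into $\WW_\alpha$. Under this embedding $\mathbf H$ extends $H$. For scalar $h$ with $Dh\in\WW_\alpha$ the Leibniz rule reads
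\begin{equation}\label{leib}
\mathbf H(hf)=h\mathbf Hf+(Dh)f+B_hf .
\end{equation}

\begin{proof}[Proof of Theorem \ref{soft}]
\emph{Step 1: the fixed point.} Let $\alpha=40\Gamma$. To a $\KK$-valued $y\in\WW_\alpha$ associate
$$
F=\inn{\tilde\phi,y},\quad E=-F(\emptyset),\quad S=D^{-1}(F+E),\quad\eta=R(D)y,\quad\xi=\phi+\eta,
$$
with $S(\emptyset)=0$. Since $\tau>0$, both $S$ and $DS$ lie in $\WW_\alpha$. Hence multiplication by $e^{\pm S}$ preserves $\WW_\alpha$ and $\DD_\alpha$. No estimate below involves the norm of $S$. By \eqref{leib},
$$
\hat H:=e^{-S}(\mathbf H-E)e^S=\mathbf H+F+B_S .
$$
Since $F\phi+(A+D)\eta=y$, we have
$$
\hat H\xi=y+\Phi(y),\qquad\Phi(y):=U\xi+V\eta+F\eta+B_S\xi .
$$
Now $\|R(D)\|\le\Gamma/s$ and $\|DR(D)\|\le\Gamma$. On the ball $\|y\|_\alpha\le4\alpha\gamma$ we therefore have
\begin{equation}\label{ball}
\|DS\|_\alpha\le\|F\|_\alpha\le320\,\Gamma\gamma,\qquad\|\eta\|_\alpha\le160\,q,\qquad\|\xi\|_\alpha\le3 .
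\end{equation}
We estimate the derivative of $\Phi$ on this ball by \eqref{UVB}. The term $V\eta$ contributes at most $\Gamma/\alpha$. The variation of $S$ in $B_S\xi$ contributes at most $6/\alpha$. Each of the other terms contributes at most $Cq$. Thus $\|\Phi'\|\le1/2$ for small $q_0$. Since $\|\Phi(0)\|_\alpha\le2\alpha\gamma$, the map $-\Phi$ has a unique fixed point in the ball. For this $y$ the element $\psi=e^S\xi\in\DD_\alpha$ solves $\mathbf H\psi=E\psi$.

\emph{Step 2: the resolvent.} We now work in $\WW_{\alpha/2}$, where \eqref{ball} remains true. Let $r\ge\tau$. For $x\in\WW_{\alpha/2}$ put
$$
h=(D+r)^{-1}\inn{\tilde\phi,x},\qquad f=h\xi+R(D+r)x .
$$
The map $x\mapsto f$ is a bijection onto $\DD_{\alpha/2}$, because $\inn{\tilde\phi,\xi}=1$ and so $h=\inn{\tilde\phi,f}$. Its norm is at most $7\Gamma/r$. From $\hat H\xi=0$ and \eqref{leib},
$$
(\hat H+r)f-x=\inn{\tilde\phi,x}\eta+B_h\xi+(U+V+F+B_S)R(D+r)x .
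$$
The right side has norm at most $\big(\frac{6+\Gamma}{20\Gamma}+Cq\big)\|x\|\le\frac12\|x\|$. Hence $\hat H+r$ is invertible, and
\begin{equation}\label{Hres}
\|(\hat H+r)^{-1}\|\le14\,\Gamma/r .
\end{equation}

\emph{Step 3: the eigenvector.} Let $\partial_K=\partial_{k_1}\cdots\partial_{k_n}$. By the binomial theorem,
$$
\sum_n\frac{(\alpha/2)^n}{n!}\int_{X^n}\|\partial_Kf\|_{\alpha/2}\prod_i\frac{b(k_i)}{|k_i|}\,dk_i=\|f\|_\alpha .
$$
Thus $\xi_K=e^{-S}\partial_K\psi$ lies in $\DD_{\alpha/2}$ for almost all $K$. Applying $\partial_K$ to the eigenvalue equation gives the pull-through identity
$$
(\hat H+\omega(K))\xi_K=-\sum_{k\in K}u(k)\xi_{K\setminus k}.
$$
By \eqref{Hres} and induction on $n$,
$$
\|\psi(K)\|=\|\xi_K(\emptyset)\|\le\|\xi_K\|_{\alpha/2}\le3\prod_{k\in K}\frac{14\,\Gamma b(k)}{|k|}.
$$
Therefore $\psi$ comes from a vector $\Psi$ in the domain of $H_f$. The equation $\mathbf H\psi=E\psi$ shows that $\Psi$ is also in the domain of $A$. The last bound and \eqref{ball} prove (i).

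\emph{Step 4: the remaining claims.} The fixed point is the uniform limit of the iterates of $-\Phi$ starting at $0$. These do not depend on $\Gamma,s,b$ and are analytic in the parameters. Hence $E$ and $\psi$ are analytic. So is $\Psi$, since it is bounded by (i) and weakly analytic on a dense set of vectors. This proves (ii).

A change of sign on $X'\subset X$ multiplies each iterate by $(-1)^{|K\cap X'|}$. If $u=\tilde u=0$ on $X'$, the iterates vanish whenever $K$ meets $X'$. After multiplication by $t$ we have $y=-tU\phi+O(t^2)$, and so $\psi(k)=-t(A+|k|)^{-1}u(k)\phi+O(t^2)$. The vacuum component of the eigenvalue equation gives $E=t\int\inn{\tilde\phi,\tilde u(k)\psi(k)}dk$. As $E$ is even in $t$, (iv) follows.

In case (iii) we have $A\ge(s/\Gamma)Q$. So \eqref{hypR} holds for all $r\ge0$, and Step 2 applies for all $r>0$. Thus $(-\infty,0)$ lies in the resolvent set of $\mathbf H-E$ on $\WW_{\alpha/2}$. Let $\chi$ lie in the spectral subspace of the self adjoint operator $H-E$ for a compact subset of $(-\infty,0)$. The $\WW_{\alpha/2}$-valued function $(H-E-z)^{-1}\chi$ is continued across that set by $(\mathbf H-E-z)^{-1}\chi$. It is then entire and vanishes at infinity, so $\chi=0$.
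\end{proof}

\section{Proof of the Analyticity Theorem}\label{sec:main}

We first apply Theorem \ref{soft} to a reduction. Write $m(\tau,\tau')=m(\tau')-m(\tau)$ and
$$
T_k(w)=-w\inn{v(k)\phi_{\bar g},(A_g+|k|)^{-1}v(k)\phi_g}.
$$

\begin{lemma}[Contribution of a Shell]\label{shell}
Consider a reduction of $H^\sigma$ on $\OO$ of accuracy $2\delta$, with $A_g\ge0$ for real $g$. Let $0<\tau\le\tau'\le\sigma$, and let $\UU\subset\OO$ be a domain meeting $(0,\infty)$. Suppose that $\Gamma\ge1$, $\Gamma^2m(\sigma)\le q_0/8$, and
$$
\|R_g(r)\|\le\Gamma/(r+|w|),\qquad w\in\UU\setminus\{0\},\quad r\in\{0\}\cup[\tau,\infty).
$$
Then $\EE_\tau$ and $\EE_{\tau'}$ extend analytically to $\UU$, and
\begin{align}
\Big|\EE_\tau-\EE_{\tau'}-\int_{\tau<|k|\le\tau'}T_k\,dk\Big|&\le C\Gamma^3|w|\,m(\sigma)\,m(\tau,\tau'),\label{sh2}\\
|\EE_\tau-\EE_{\tau'}|&\le C\Gamma|w|\,m(\tau,\tau').\label{sh1}
\end{align}
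\end{lemma}

\begin{proof}
Apply Theorem \ref{soft} with $A=A_g$, $\phi=\phi_g$, $\tilde\phi=\phi_{\bar g}$ and $X=\{\tau<|k|\le\sigma:v(k)\ne0\}$. Take $u=gt_iv$ and $\tilde u=gt_iv^*$, where $i=1$ on $|k|\le\tau'$ and $i=2$ elsewhere. Let
$$
|t_1|^2<\varrho_1=\frac{q_0}{4\Gamma^2m(\tau,\tau')},\qquad|t_2|^2<\varrho_2=\frac{q_0}{4\Gamma^2m(\sigma)} .
$$
A region without coupled modes is simply omitted. We have $\varrho_1\ge\varrho_2\ge2$. Near a point $w_0\ne0$ we may use $s=|w_0|/\sqrt2$ and $b^2=\sqrt2|w_0|\varrho_i\|v\|^2$. Then $q\le q_0$ and $|E|\le C|w|/\Gamma$.

By (ii), (iv) and conjugation with $\Theta$, the eigenvalue is analytic in $w$, $t_1^2$ and $t_2^2$. The singularity at $w=0$ is removable. Hence
$$
E=\sum_{i,j}a_{ij}(w)t_1^{2i}t_2^{2j},\qquad|a_{ij}|\le C|w|\Gamma^{-1}\varrho_1^{-i}\varrho_2^{-j},
$$
and $a_{10}$ is the integral in \eqref{sh2}. By (iii), the values at $(t_1,t_2)=(1,1)$ and $(0,1)$ continue $\EE_\tau-\EE_\sigma$ and $\EE_{\tau'}-\EE_\sigma$. Summing over $i\ge1$, $i+j\ge2$ gives \eqref{sh2}. Since $|T_k|\le C\Gamma|w|\|v(k)\|^2/|k|$, we also get \eqref{sh1}.
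\end{proof}

For $\theta_0\in(0,1)$ consider the sector
$$
\Sigma(\sigma,\theta_0)=\{w:0<|w|<\kappa\sigma,\ \theta(w)>\theta_0\}.
$$
If $m(\sigma)\le c\theta_0^2$, then by Lemma \ref{res} we can apply Lemma \ref{shell} on this sector, for all $\tau$, with $\Gamma=C/\theta_0$. By Vitali's theorem $\EE_\tau$ converges there, as $\tau\to0$, to an analytic extension of $\EE$. Moreover
\begin{equation}\label{sector}
|\EE(w)-\EE_\sigma(w)|\le C|w|\,m(\sigma)/\theta_0,\qquad w\in\Sigma(\sigma,\theta_0).
\end{equation}
Two such sectors intersect in a sector around the positive axis, so the extensions agree.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\theta_0=\varepsilon(\kappa\sigma/2)^{1/2+\mu}$. Since $m(\sigma)=o(\sigma^{1+2\mu})$, we have $m(\sigma)/\theta_0^2\to0$ as $\sigma\to0$. If $g\in\mathcal C$, then $g^2\in\Sigma(\sigma,\theta_0)$ for $\sigma=2|g|^2/\kappa$. This gives the analytic extension for small $g_0$. By \eqref{sector}, $\limsup_{g\to0}|E_g/g^2-e_0|\le C\delta$. As $\delta$ can be taken arbitrarily small, (a) follows.

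Now let $\mu\ge0$, and let $\Psi_g^\tau\in\HH$ be the eigenvector from the proof of Lemma \ref{shell} with $t_1=t_2=1$. For these values we may take $b^2=\sqrt2|w_0|\|v\|^2$. Then $q\le Cm(\sigma)/\theta_0^2$ and
$$
\Gamma^2\int\frac{b^2}{\omega^2}\,dk\le\frac{C\sigma}{\theta_0^2}\int_0^\sigma\frac{dm(r)}{r}\le C\varepsilon^{-2}\int_0^\sigma r^{-1-2\mu}dm(r).
$$
By Theorem \ref{soft}(i), $\|\Psi_g^\tau-\phi_g\otimes\Omega\|\to0$ as $\sigma\to0$, uniformly in $\tau$ and $g^2\in\Sigma(\sigma,\theta_0)$. By Montel's theorem, $\Psi_g^\tau$ converges weakly along a sequence $\tau\to0$ to an analytic function $\Psi_g$, which obeys the same bound. From \eqref{basic} we get $\inn{H_{\bar g}\chi,\Psi_g}=E_g\inn{\chi,\Psi_g}$ for all $\chi$ in the domain of $H_f$. Thus $H_g\Psi_g=E_g\Psi_g$. For small $\sigma$ put
$$
P_g=\inn{\Psi_{\bar g},\Psi_g}^{-1}|\Psi_g\rangle\langle\Psi_{\bar g}| .
$$

Let $g$ be real and let $\chi$ be any normalized ground state of $H_g$. The pull-through formula $a(k)\chi=-g(H_g-E_g+|k|)^{-1}v(k)\chi$, see \cite{Ger}, bounds the expected number of bosons with $|k|\le\sigma$ by $g^2\int_0^\sigma r^{-1}dm$. By \eqref{basic} and Lemma \ref{res},
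$$
H_g-\EE_\sigma\ge A_g-g^2m(\sigma)\ge cg^2Q_g-g^2m(\sigma).
$$
Since $E_g\le\EE_\sigma$, this gives $\|Q_g\chi\|^2\le Cm(\sigma)$. For small $\sigma$ the two bounds show that $\chi$ is not orthogonal to $\phi_g\otimes\Omega$. Hence the ground state is simple and $P_g$ is its projection. By the identity theorem the projections constructed for different $\sigma$ agree. The limit $g\to0$ is obtained as in (a).
\end{proof}

\section{Asymptotic Expansions}\label{sec:exp}

Fix $\theta_0\in(0,1)$ and a small $\sigma$. Put $\tau_j=2^{-j}\sigma$, $m_j=m(\tau_{j+1},\tau_j)$ and
$$
f_j=\EE_{\tau_{j+1}}-\EE_{\tau_j},\qquad I_n=\sum_{j\ge0}m_j\tau_j^{1-n}.
$$
Then $I_n<\infty$ if and only if $G\in L^2_{n/2-1}$. Let $\kappa_1=\min(\kappa,1/(2C_1))$. By Lemmas \ref{res} and \ref{shell}, $f_j$ is analytic on $\UU_j=\Sigma(\sigma,\theta_0)\cup D_{\kappa_1\tau_j}$, with $|f_j(w)|\le Cm_j|w|$. On the sector we have $\EE=\EE_\sigma+\sum_jf_j$.

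Let $\RR_nf$ denote $f$ minus its Taylor polynomial of degree $n-1$ at zero. Suppose that $f$ is analytic in $D_{\kappa_1\tau_j}$, and that $|f(z)|\le\Lambda|z|$ in this disc and at the point $z=w$. Then its $p$-th Taylor coefficient is at most $\Lambda(\kappa_1\tau_j)^{1-p}$, and
\begin{equation}\label{rem}
|\RR_nf(w)|\le C^n\Lambda\,\frac{|w|^n}{\tau_j^{\,n-2}(\tau_j+|w|)},\qquad n\ge2 .
\end{equation}
To see this, sum the tail of the series if $|w|\le\kappa_1\tau_j/2$. Otherwise estimate $f(w)$ and each subtracted term separately.

\begin{proof}[Proof of the direct statements in Theorem \ref{origin}]
Suppose $I_n<\infty$. For $p\le n$ the $p$-th Taylor coefficient of $\EE_{\tau_j}$ then has a limit $c_p$ as $j\to\infty$. By \eqref{rem} and dominated convergence,
$$
\Big|\sum_j\RR_{n+1}f_j(w)\Big|\le C^{n+1}|w|^n\sum_jm_j\tau_j^{1-n}\frac{|w|}{\tau_j+|w|}=o(|w|^n).
$$
This gives the expansion in (a).

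If $m(r)\le Ce^{-a/r}$, then $m_j\le Cn!(\tau_j/a)^n$, and so $I_n\le Cn!\,a^{-n}$. By \eqref{rem} we have $|\sum_j\RR_nf_j(w)|\le C^nI_n|w|^n$. Since $\EE_\sigma$ is analytic at zero and $\theta_0$ is arbitrary, \eqref{strong} follows.

If $m(\sigma)=0$, then $\EE=\EE_\sigma$ and $P_g=|\phi_g\otimes\Omega\rangle\langle\phi_{\bar g}\otimes\Omega|$. Both are analytic at zero.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{origin}(a)]
Suppose $\EE$ has an expansion of order $n\ge2$. By induction we may assume $I_{n-1}<\infty$. By uniqueness of the coefficients,
\begin{equation}\label{On}
\sum_j\RR_nf_j(w)=O(w^n),\qquad w\downarrow0 .
\end{equation}
Let $\Delta_i=e_i-e_0$ and
$$
f_j^0(w)=-w\int_{\tau_{j+1}<|k|\le\tau_j}\ \sum_{i=0}^{d-1}\frac{|\inn{\varphi_i,v(k)\varphi_0}|^2}{|k|+w\Delta_i}\,dk .
$$
By \eqref{sh2}, \eqref{Rdec} and \eqref{acc} we have on $\UU_j$
$$
|f_j(w)-f_j^0(w)|\le Cm_j|w|\big(m(\sigma)+|g|\sigma^{-1/2}+\tau_j/\sigma\big).
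$$
Given $\nu>0$, choose first $\sigma$ and then $j_0$ such that the bracket is at most $\nu$ for $j\ge j_0$ and $|w|<\tau_{j_0}$. Then \eqref{rem} applies to $f_j-f_j^0$ with $\Lambda=C\nu m_j$. On the other hand,
$$
(-1)^n\RR_n\frac{-w}{|k|+w\Delta_i}=\frac{w^n\Delta_i^{n-1}}{|k|^{n-1}(|k|+w\Delta_i)} .
$$
We use (T1) and take $\nu$ small, depending on $n$. For $j\ge j_0$ and $0<w<\tau_{j_0}$ we obtain, with $c>0$ depending on $n$,
$$
(-1)^n\RR_nf_j(w)\ge c\,\frac{m_jw^n}{\tau_j^{\,n-2}(\tau_j+w)} .
$$
Now \eqref{On} and monotone convergence give $I_n<\infty$.
\end{proof}

If $P_g$ is analytic at zero, then so is $E_g$. Indeed, with $\chi=\varphi_0\otimes\Omega$ we have
\begin{equation}\label{PE}
E_g=\inn{H_{\bar g}\chi,P_g\chi}/\inn{\chi,P_g\chi},
\end{equation}
and the denominator tends to $1$ as $g\to0$.

\begin{proof}[Proof of Corollary \ref{generic}]
By \eqref{PE} it suffices to consider $E_g$. For real $g$ it is continuous in $G$, by \eqref{basic}. By Montel's theorem, the set of $G$ for which $E_g$ extends analytically to $D_{1/n}$ with modulus at most $n$ is closed. It remains to show that non analytic cases are dense. Replace $G$ on $|k|\le r$ by $|k|^{\mu+1}|\varphi_1\rangle\langle\varphi_0|$. The new coupling tends to $G$ in $L^2_\mu$ as $r\to0$. Its lowest second order eigenvector tends to $\varphi_0$, so it satisfies (T1) for small $r$. It does not lie in $L^2_{\mu+1}$, so Theorem \ref{origin}(a) excludes analyticity.
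\end{proof}

\section{Large Orders of Perturbation Theory}\label{sec:large}

In this section we prove the converses in Theorem \ref{origin}(b) and (c). We assume (T2) for $r\le\sigma_0$, and that $\EE$ has expansions of all orders. By Section \ref{sec:exp}, $m(r)=O(r^p)$ for all $p$, and the Taylor coefficients of $\EE_\tau$ converge to the $c_p$ along a sequence $\tau\to0$.

Given a reduction of accuracy $2\delta$, let $\hat e_+(w)$ be the eigenvalue of $M(w)$ near $e_{d-1}$, with Riesz projection $p_+(w)$. Put
$$
\lambda=w(\hat e_+-\hat e_0),\qquad\zeta=\tfrac12w(\hat e_++\hat e_0),\qquad p_*=1-p_0-p_+ .
$$
Note that $|\lambda|$ is comparable to $|w|$. The other eigenvalues of $Z_\at$ lie strictly between $e_0$ and $e_{d-1}$. So for small $\delta$ there is a $c_*>0$ with
\begin{equation}\label{mid}
\|w(M-\hat e_0)p_*\|\le(1-2c_*)|\lambda|,\qquad\|(wM-\zeta)p_*\|\le|\lambda|/2 .
\end{equation}

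\begin{definition}
A reduction of $H^\sigma$ on $\OO$ of accuracy $2\delta$ has \emph{type} $(\rho,\ell)$ if $\kappa_2\sigma\le\rho\le\sigma$, the function $\lambda$ maps $\OO$ biholomorphically onto $D_\rho$, and
\begin{equation}\label{type}
\|(H_g^\sigma-\zeta-z)^{-1}(1-\Pi_g)\|\le\ell/(\rho+|z|),\qquad\re z\le\rho/2 .
\end{equation}
We then write $\rho_i=\rho(1-i/\ell)$.
\end{definition}

Here $\kappa_2\le1/2$ is a small constant, chosen such that the reduction of Lemma \ref{hard} restricts to one of type $(\kappa_2\sigma,\ell)$ for all large $\ell$ and all $\sigma\le\sigma_0$. This is possible by \eqref{compl}, and because $d\lambda/dw$ is within $C\delta$ of $e_{d-1}-e_0$ on $D_{\kappa\sigma}$.

For a reduction of type $(\rho,\ell)$ we have $A_g\ge0$ for real $g$. By \eqref{mid}, and \eqref{type} with $z=-\lambda/2-r$,
\begin{equation}\label{pole}
R_g(r)=\frac{J_gp_+J_{\bar g}^*}{\lambda+r}+\tilde R_g(r),\qquad\|\tilde R_g(r)\|\le\frac{C\ell}{r+|w|},
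\end{equation}
provided $r=0$ or $|\lambda|\le(1+c_*)r$. In the latter region $\tilde R_g(r)$ is analytic in $g$.

\begin{proposition}\label{large}
Let $\ell$ be a sufficiently large integer and $n=\ell^2$. Suppose that $H^\sigma$ has a reduction of type $(\rho,\ell)$ on $\OO$, that $m(\sigma)\le\ell^{-8}$, and that $|\sum_{p\le n}c_pw^p|\le\ell|w|$ on $\OO$. Then
$$
m(r)\le C\ell\,(r/\rho_1)^{n-1},\qquad0<r\le\rho_1 .
$$
\end{proposition}

\begin{proof}
We use $x=\lambda(w)$ as a coordinate, and write $[f]$ for the $n$-th Taylor coefficient of $f$ at $x=0$. Let $|k|\le\rho_1$. By \eqref{pole}, the only singularity of $T_k$ in $|x|\le|k|(1+1/\ell)$ is a simple pole at $x=-|k|$. Its residue is
$$
|k|\left(\frac{|\inn{\varphi_{d-1},v(k)\varphi_0}|^2}{e_{d-1}-e_0}+O(\delta)\|v(k)\|^2\right).
$$
On the boundary circle $|T_k|\le C\ell\|v(k)\|^2$. The residue theorem gives
$$
\re(-1)^n[T_k]\ge|k|^{-n}\left(\frac{|\inn{\varphi_{d-1},v(k)\varphi_0}|^2}{e_{d-1}-e_0}
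-\big(C\delta+C\ell(1+1/\ell)^{-n}\big)\|v(k)\|^2\right).
$$
By (T2), for small $\delta$ and large $\ell$, the integral of the right side over any shell is at least $c\int r^{1-n}dm(r)$, taken over the same shell.

Now let $0<\tau\le\rho_1$. On $|x|<\tau(1-1/n)$ we have $|x+r|\ge r/n$ for $r\ge\tau$. By \eqref{pole}, Lemma \ref{shell} applies there with $\Gamma=Cn$. For $\tau\le\tau'\le\min(\rho_1,\tau(1+1/n))$, \eqref{sh2} and Cauchy's estimate give
\begin{align*}
\Big|[\EE_\tau]-[\EE_{\tau'}]-\int_{\tau<|k|\le\tau'}[T_k]\,dk\Big|
&\le Cn^3m(\sigma)\,\tau^{1-n}m(\tau,\tau')\\
&\le C\ell^{-2}\int_\tau^{\tau'}r^{1-n}dm(r).
\end{align*}
Summing over such shells we obtain for large $\ell$
$$
\re(-1)^n\big([\EE_\tau]-[\EE_{\rho_1}]\big)\ge c\int_\tau^{\rho_1}r^{1-n}dm(r).
$$
By \eqref{sh1}, $|\EE_{\rho_1}|\le C|w|$ on $|x|<\rho_1(1-1/n)$, and hence $|[\EE_{\rho_1}]|\le C\rho_1^{1-n}$. Along a sequence $\tau\to0$, $[\EE_\tau]$ tends to $[\sum_{p\le n}c_pw^p]$, whose modulus is at most $C\ell\rho^{1-n}$. Thus $\int_0^{\rho_1}r^{1-n}dm\le C\ell\rho_1^{1-n}$, which implies the claim.
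\end{proof}

To prove that $m$ actually vanishes, we must lower the cutoff while losing only a small fraction of the radius $\rho$.

\begin{lemma}[Lowering the Cutoff]\label{step}
Let $\ell$ be sufficiently large. Suppose that $H^\sigma$ has a reduction of type $(\rho,\ell)$ and accuracy $\delta'\le2\delta-1/\ell$, and that $m(\sigma)\le\ell^{-8}$. Then $H^{\rho_2}$ has a reduction of type $(\rho_5,\ell^2)$ and accuracy $\delta'+1/\ell$, on a smaller domain.
\end{lemma}

\begin{proof}
Write $H^{\rho_2}_g=\tilde H_g+gW'$ with $\tilde H_g=H^\sigma_g+H_f'$, where $H_f'$ and $W'$ involve the modes $\rho_2<|k|\le\sigma$. Let $|\lambda|<\rho_3$ and $\mathcal Z=\{z:\re z\le\rho_2/2\le|z|\}$. On $\mathcal Z$ we have $|z|-|\lambda|/2\ge\rho/(2\ell)$. So \eqref{mid} and \eqref{type} give
$$
\|(H_g^\sigma-\zeta-z)^{-1}\|\le C\ell/(\rho+|z|),\qquad z\in\mathcal Z.
$$
If $z\in\mathcal Z$ and $r\in\spec H_f'\subset\{0\}\cup[\rho_2,\infty)$, then $z-r\in\mathcal Z$. Hence
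$$
\|(H_f'+\sigma+|z|)(\tilde H_g-\zeta-z)^{-1}\|\le C\ell .
$$
By \eqref{basic}, $\|gW'(H_f'+\sigma)^{-1}\|\le2|g|(m(\sigma)/\sigma)^{1/2}\le C\ell^{-4}$. A Neumann series now gives
$$
\|(H_g^{\rho_2}-\zeta-z)^{-1}-(\tilde H_g-\zeta-z)^{-1}\|\le C\ell^{-2}/(\rho+|z|),\qquad z\in\mathcal Z .
$$
We regard $J_g$ as a map into $\HH_{\rho_2}$ by tensoring with the vacuum. The Riesz projection of $\tilde H_g-\zeta$ for the circle $|z|=\rho_2/2$ is then $J_gJ_{\bar g}^*$. Let $\Pi_g'$ be that of $H_g^{\rho_2}-\zeta$. As in \eqref{nagy} put
$$
J_g'=\Pi_g'J_g(J_{\bar g}^*\Pi_g'J_g)^{-1/2},\qquad wM'(w)=(J'_{\bar g})^*H_g^{\rho_2}J_g' .
$$
This is a reduction. The contour integrals give $\|J'_g-J_g\|\le C\ell^{-2}$ and $\|w(M'-M)\|\le C\rho\ell^{-2}$. By the Schwarz lemma in the coordinate $\lambda$, we get $\|M'-M\|\le C\ell^{-2}$. This proves the claim about the accuracy.

The functions $\lambda'$ and $\zeta'$ belonging to $M'$ differ from $\lambda$ and $\zeta$ by at most $C\rho\ell^{-2}$. By Rouch\'e's theorem, $\lambda'$ takes each value in $D_{\rho_5}$ exactly once in $\{|\lambda|<\rho_4\}$. We restrict the reduction to the set of these points. Finally,
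$$
\|(H_g^{\rho_2}-\zeta-z)^{-1}(1-\Pi_g')\|\le C\ell/(\rho+|z|)
$$
on $\mathcal Z$, and by the maximum principle on all of $\re z\le\rho_2/2$. This implies \eqref{type} with $\zeta'$, $\rho_5$ and $\ell^2$.
\end{proof}

\begin{proof}[Proof of the converses in Theorem \ref{origin}(b) and (c)]
Suppose $|c_p|\le B^pp!$. Let $n=\ell^2$, and use the reduction of Lemma \ref{hard} with $\sigma=1/(2Bn)$ and $\rho=\kappa_2\sigma$. Since $\OO\subset D_\sigma$, we have $|c_pw^p|\le Bp\,2^{1-p}|w|$ on $\OO$ for $1\le p\le n$. Thus Proposition \ref{large} applies for all large $\ell$, and gives $m(c/\ell^2)\le C\ell\,2^{-\ell^2}$. As $m$ is monotone, this proves (b).

For (c) we may assume by \eqref{PE} that $\EE$ is analytic at zero, so that $|c_p|\le B^p$. Choose $\ell$ large, with $\ell\ge2B$ and $2/\ell\le\delta$. Then choose $\sigma\le1/(2B)$ with $m(\sigma)\le\ell^{-8}$. Start from the reduction of type $(\kappa_2\sigma,\ell)$ and accuracy $\delta$. On its domain all partial sums of $\sum c_pw^p$ are bounded by $2B|w|$. Proposition \ref{large} gives
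$$
m(\rho_2)\le C\ell(1-1/\ell)^{\ell^2-1}\le(\ell^2)^{-8}.
$$
By Lemma \ref{step} we can repeat the argument with $(\sigma,\rho,\ell)$ replaced by $(\rho_2,\rho_5,\ell^2)$. This continues indefinitely, since the accuracy grows in total by at most $\sum_{j\ge0}\ell^{-2^j}\le\delta$. All cutoffs that occur are at least
$$
\rho_\infty=\kappa_2\sigma\prod_{j\ge0}\big(1-5\ell^{-2^j}\big)>0 ,
$$
while the values of $m$ at these cutoffs tend to zero. Hence $m(\rho_\infty)=0$.
\end{proof}

\section{Proof of Optimality}\label{sec:ex}

We use a three level version of Lee's model \cite{Lee}. Let $H_\at=0$ on $\C^3$, with orthonormal basis $\varphi_0,\varphi_1,\varphi_2$. For the polarization $i\in\{1,2\}$ put
$$
G(k)=f_i(|k|)\,|\varphi_i\rangle\langle\varphi_{i-1}|,\qquad dm_i(r)=4\pi f_i(r)^2dr,\qquad f_i\ge0 .
$$
The measures $m_1$ and $m_2$ will have compact support and total masses $2$ and $1$. Then $Z_\at={\rm diag}(-2,-1,0)$.

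Consider the subspace consisting of $\varphi_0$ without bosons, $\varphi_1$ with one boson of polarization $1$, and $\varphi_2$ with one boson of each polarization. It reduces $H_g$. Eliminating the last two components from the eigenvalue equation leads to the functions
$$
F_2(w,z)=z+w\int\frac{r'\,dm_2(r')}{r'-z},\qquad F_1(w,z)=z-w\int\frac{r\,dm_1(r)}{F_2(w,z-r)} .
$$
On the sectors in \eqref{sector}, the eigenvectors $\Psi_g^\tau$ have a non zero component along $\varphi_0\otimes\Omega$, by Theorem \ref{soft}(i). We project them onto the subspace, eliminate, and let $\tau\to0$. This gives
\begin{equation}\label{lee}
F_1(w,\EE(w))=0
\end{equation}
at every point of such a sector where all denominators are bounded away from zero on the supports. The same holds for $\EE_\sigma$, with the measures restricted to $(\sigma,\infty)$.

\begin{proof}[Proof of Theorem \ref{sharp}]
We arrange that all three components are in resonance along a sequence of negative values of $w$.

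\emph{Step 1: the limiting equation.} Let
$$
h(t,y)=\big(y-t-(y-2t)^{-1}\big)^{-1}.
$$
Let $\mathcal P$ be the union of the circle $|t-1|=1/2$ and the ray $[3/2,\infty)$. For some $y_0>0$, both denominators are bounded away from zero when $t\in\mathcal P$ and $|y|\le2y_0$. For small $a>0$ and $t\in\mathcal P$, the equation $y=ah(t,y)$ has exactly one root in $|y|\le y_0$. It is simple, and $y(t)=ah(t,0)+O(a^2)$. Inside the circle, $h(t,0)=2t/(1-2t^2)$ has one pole, with residue $-1/2$. We can therefore fix $a\in(0,1)$ such that $|y(t)|\le y_0/2$ on $\mathcal P$ and
\begin{equation}\label{loop}
\oint_{|t-1|=1/2}y(t)\,dt\ne0 .
\end{equation}

\emph{Step 2: the measures.} Choose $s_j\downarrow0$, $j\ge1$, with $s_1\le1/4$, $s_{j+1}/s_j\to0$, and $\varepsilon\le4^{-j}$ on $[0,2\sqrt{s_j}]$. Put $\beta_j=2^{-j}s_j^{1/2+\mu}$. For $j\ge1$, the $j$-th piece of $m_i$ is uniformly distributed on $[r_{ij},r_{ij}+\beta_j^2s_j]$, where $r_{ij}\in[s_j/2,2s_j]$. Its mass is $a\beta_j^2$ for $i=1$ and $\beta_j^2$ for $i=2$. The remaining mass forms the zeroth piece, uniformly distributed on $[1,2]$. Since $\sum_j\beta_j^2s_j^{-1-2\mu}<\infty$, we have $G\in L^2_\mu$.

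We choose the $r_{ij}$ inductively. Write $s=s_j$ and $\beta=\beta_j$, and let $F_i^<$ be formed with the pieces of index less than $j$. For $|w|,|z|\le10s$ we have, as $j\to\infty$ and uniformly in the earlier choices,
$$
F_1^<(w,z)=z+2w+o(s),\qquad F_2^<(w,z)=z+w+o(s).
$$
For large $j$ and $|w|\le2s$, the function $F_i^<$ thus has a unique zero $z_i(w)$ in $|z|\le8s$. It is analytic in $w$ and real for real $w$. Cauchy's estimates give
$$
z_1'=-2+o(1),\qquad z_2'=-1+o(1),\qquad F_i^<=(z-z_i(w))(1+o(1)).
$$
Put $r_{2j}=z_2(-s)$ and $r_{1j}=z_1(-s)-z_2(-s)$. Both equal $s(1+o(1))$. For the finitely many remaining $j$ put $r_{ij}=s_j$.

\emph{Step 3: rescaling.} Substitute
$$
w=-s+is\beta t,\qquad z=z_1(w)+is\beta y,
$$
with $(t,y)$ in a compact set on which the denominators of $h$ do not vanish. For $r$ and $r'$ in the $j$-th pieces of $m_1$ and $m_2$,
$$
z-r-z_2(w)=is\beta(y-t+o(1)),\qquad z-r-r'=is\beta(y-2t+o(1)).
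$$
The later pieces of $m_2$ contribute $O(s\beta^2)$ to $F_2(w,z-r)$. Therefore
$$
F_2(w,z-r)=is\beta\big(h(t,y)^{-1}+o(1)\big).
$$
For $r$ in an earlier piece of $m_1$ we have $F_2^<(w,z-r)=-r(1+o(1))$. For $r$ in a later piece we have $F_2^<(w,z-r)=s(1+o(1))$. In both cases $F_2-F_2^<=O(s\beta^2)$. So these pieces contribute $O(s\beta^2)$ to $F_1-F_1^<$. All denominators are bounded away from zero, and uniformly
$$
(is\beta)^{-1}F_1(w,z)\longrightarrow y-ah(t,y).
$$
Fix a large $t_0$. By Rouch\'e's theorem, for large $j$ the left side has exactly one zero $y_j(t)$ in $|y|<y_0$, for $t$ in a connected neighborhood of $\mathcal P\cap\{|t|\le t_0\}$. The function $y_j$ is analytic, and $y_j\to y$ uniformly on the circle.

\emph{Step 4: conclusion.} Take $\sigma=4s/\kappa$. For large $j$ the operator $H^\sigma$ contains exactly the earlier pieces. Hence $\EE_\sigma=z_1$ and $m(\sigma)\le C\beta^2$. For $t$ in a compact subset of the right half plane,
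\begin{equation}\label{angle}
\theta(w)=\tfrac12\beta\,(\re t+o(1)).
\end{equation}
If $t_0$ is large enough, independently of $j$, then \eqref{sector} applies near $t=t_0$ with $\theta_0=\beta t_0/4$. It gives $|\EE(w)-z_1(w)|\le Cs\beta/t_0<y_0s\beta$. By \eqref{lee},
\begin{equation}\label{ident}
(is\beta)^{-1}\big(\EE(w)-z_1(w)\big)=y_j(t)\quad\text{near }t_0 .
\end{equation}

Suppose now that $E_g$ extends to the set in the theorem. This set is given by $\theta(w)>\varepsilon(|g|)|g|^{1+2\mu}$ and $|g|<g_0$, and we have $\varepsilon(|g|)|g|^{1+2\mu}=o(\beta)$ for $|w|\le2s$. By \eqref{angle}, for large $j$ it contains the points corresponding to any fixed compact subset of $\{\re t>0\}$. Near $t_0$ the extension agrees with $\EE$, as one sees by continuing along the arcs $|w|={\rm const}$ from the positive axis. By \eqref{ident} and the identity theorem, $y_j$ then extends analytically to the disc $|t-1|\le1/2$. So its integral over the circle vanishes for all large $j$. This contradicts \eqref{loop}.
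\end{proof}

\begin{example}\label{kinks}
If $e_0$ is not simple, $E_g$ need not be analytic on any interval $(0,g_0)$, however large $\mu$ is. Let $p=2+2\mu$ and
$$
h(t)=t^p(1+\sqrt t)^{-2p-6}\sin(\log t).
$$
Cauchy's formula in the slit plane gives $h(t)=\int_0^\infty\varrho(r)(r+t)^{-1}dr$, with $\varrho$ real and $|\varrho(r)|\le Cr^p(1+r)^{-p-3}$. Let $\varrho_\pm$ be its positive and negative parts. Consider the two models of this section with $m_2=0$ and $r\,dm_1=\varrho_\pm dr$. Both have $G\in L^2_\mu$ and a simple lowest second order level. Their energies $\EE_\pm$ are analytic for small $w>0$. By \eqref{lee}, $-\EE_\pm$ is the inverse of the increasing function
$$
t\mapsto t\Big/\int_0^\infty\frac{\varrho_\pm(r)}{r+t}\,dr .
$$
Since $h$ changes sign infinitely often near zero, so does $\EE_+-\EE_-$. The direct sum of the two atoms has ground state energy $\min(\EE_+,\EE_-)$, which is not analytic at any of these sign changes.
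\end{example}

\begin{thebibliography}{99}
\bibitem{Abd} A. Abdesselam, The ground state energy of the massless spin-boson model, Ann. Henri Poincar\'e 12 (2011); arXiv:1005.4366.
\bibitem{AH} A. Abdesselam, D. Hasler, Analyticity of the ground state energy for massless Nelson models, Comm. Math. Phys. 310 (2012); arXiv:1008.4628.
\bibitem{AF} L. Amour, J. Faupin, Hyperfine splitting in non-relativistic QED: uniqueness of the dressed hydrogen atom ground state, Comm. Math. Phys. 319 (2013).
\bibitem{Ara} A. Arai, A new asymptotic perturbation theory with applications to models of massless quantum fields, Ann. Henri Poincar\'e 15 (2014).
\bibitem{BCVV} J.-M. Barbaroux, T. Chen, V. Vougalter, S. Vugalter, Quantitative estimates on the binding energy for hydrogen in non-relativistic QED, Ann. Henri Poincar\'e 11 (2010).
\bibitem{BHL} G. Br\"aunlich, D. Hasler, M. Lange, On asymptotic expansions in spin-boson models, Ann. Henri Poincar\'e 19 (2018); arXiv:1608.06270.
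\bibitem{DK} N. Datta, T. Kennedy, Expansions for one quasiparticle states in spin 1/2 systems, J. Stat. Phys. 108 (2002); arXiv:cond-mat/0104199.
\bibitem{Der} J. Derezi\'nski, Van Hove Hamiltonians -- exactly solvable models of the infrared and ultraviolet problem, Ann. Henri Poincar\'e 4 (2003).
\bibitem{Dys} F. J. Dyson, Divergence of perturbation theory in quantum electrodynamics, Phys. Rev. 85 (1952).
\bibitem{Ger} C. G\'erard, On the existence of ground states for massless Pauli--Fierz Hamiltonians, Ann. Henri Poincar\'e 1 (2000).
\bibitem{GH} M. Griesemer, D. Hasler, Analytic perturbation theory and renormalization analysis of matter coupled to quantized radiation, Ann. Henri Poincar\'e 10 (2009).
\bibitem{HH} D. Hasler, I. Herbst, Ground states in the spin boson model, Ann. Henri Poincar\'e 12 (2011); arXiv:1003.5923.
\bibitem{HL} D. Hasler, M. Lange, Renormalization analysis for degenerate ground states, J. Funct. Anal. 275 (2018), 103--148; arXiv:1704.06966.
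\bibitem{HL2} D. Hasler, M. Lange, Degenerate perturbation theory for models of quantum field theory with symmetries, arXiv:2210.16799.
\bibitem{KT} J. R. Kirkwood, L. E. Thomas, Expansions and phase transitions for the ground state of quantum Ising lattice systems, Comm. Math. Phys. 88 (1983).
\bibitem{Lee} T. D. Lee, Some special examples in renormalizable field theory, Phys. Rev. 95 (1954).
\bibitem{Piz} A. Pizzo, One-particle (improper) states in Nelson's massless model, Ann. Henri Poincar\'e 4 (2003).
\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, 1978.
\bibitem{Rue} D. Ruelle, Statistical Mechanics: Rigorous Results, Benjamin, 1969.
\end{thebibliography}

\end{document}
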